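\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{a4wide}

\newcommand{\f}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\imp}{\Rightarrow}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\F}{\alg{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HA}{\mathcal{HA}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\dom}{\mathfrak{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Bases for Infinitary Admissible Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit basis is given for the admissible rules with countably many premises of intuitionistic propositional logic, that is, an axiomatization of the countable members of the prevariety generated by the free Heyting algebras. The basis has $\aleph_1$ members. It is shown that no basis is smaller, that no basis is an analytic set, and that admissibility of such rules is $\Pi^1_1$-complete. The least size of a basis is also found for every structurally complete intermediate logic with the finite model property. In particular, it is $1$ for G\"odel--Dummett logic and the dominating number $\dom$ for Medvedev's logic.
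\end{abstract}

\maketitle

\section{Introduction}

A rule is admissible in a logic if every substitution that turns its premises into theorems does the same to its conclusion. The admissible rules form the largest structural consequence relation with the given theorems, and, following Pogorzelski~\cite{Pog71}, a logic is called structurally complete if they are all derivable. For intuitionistic propositional logic, the admissible rules with finitely many premises are well understood. Rybakov~\cite{Ryb84} answered a question of Friedman~\cite{Fri75} by proving that they form a decidable set, Iemhoff~\cite{Iem01} and Rozi\`ere~\cite{Roz92} showed that the Visser rules are a basis for them, and Je\v{r}\'abek~\cite{Jer07} proved that the decision problem is coNEXP-complete.

Much less is known when a rule may have infinitely many premises. Prucnal~\cite{Pru85} and Rautenberg~\cite{Rau85} considered the admissible ``bounding rule''
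\begin{equation}\tag{B}\label{r:B}
\{(y_i \leftrightarrow y_j) \to q \mid i<j<\omega\} \ \imp \ q.
\end{equation}
In response to a question of Rautenberg, Wojtylak~\cite{Woj90,Woj91} axiomatized the admissible rules of every purely implicational intermediate logic by a schematic family of continuum many rules. He proved that this family cannot be reduced to a countable one for the implicational fragment of intuitionistic logic, and concluded that the admissible rules of intuitionistic logic have no countable basis. Bases for extensions of the modal logic $\mathrm{S4.3}$ were found by Dzik and Wojtylak~\cite{DW15}. For intuitionistic logic in its full language, however, we know of no earlier basis. Recently, Citkin~\cite{Cit26} proved that a structurally complete intermediate logic remains so for infinitary rules only if it is tabular. He asked whether \eqref{r:B} and the Visser rules suffice for intuitionistic logic (by Wojtylak's conclusion, they do not), and whether \eqref{r:B} suffices for G\"odel--Dummett logic and for Medvedev's logic.

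The main goal of this paper is to axiomatize the infinitary admissible rules of intuitionistic logic. We show that a basis is formed by the Visser rules, a rule concerning depth, and one rule for each infinite countable ordinal. The least size of a basis is therefore exactly $\aleph_1$, whatever the size of the continuum. We also show that the indexing by ordinals reflects a real obstacle: admissibility is $\Pi^1_1$-complete, and no family of rules depending in a Borel way on a real parameter is a basis. Algebraically, these results concern the countable algebras that embed into a power of the free Heyting algebra. The class of all such algebras, of any size, turns out to be definable by a set of infinitary rules exactly when there is an $\omega_1$-strongly compact cardinal.

For structurally complete intermediate logics with the finite model property the outcome is different. The least size of a basis is always $0$, $1$, or the dominating number $\dom$, and we determine when each value occurs. In particular, Citkin's question has a positive answer for G\"odel--Dummett logic and a negative answer for Medvedev's logic. Whether the latter has a basis of size $\aleph_1$ is independent of ZFC.

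Section~\ref{s:prelim} collects what we need about Heyting algebras and their duals, and Section~\ref{s:adm} translates the search for a basis into an embedding problem. The structurally complete logics, which are easier to handle, are treated in Section~\ref{s:sc}, and intuitionistic logic in Section~\ref{s:ha}.

\section{Preliminaries}\label{s:prelim}

We work in ZFC. Background on intermediate logics may be found in~\cite{CZ97}, and on descriptive set theory in~\cite{Kec95}.

\subsection{Heyting Algebras and Their Duals}

Let $\Fm$ be the set of formulas built with $\wedge,\vee,\to,\bot,\top$ from a countably infinite set of variables, and write $\vdash\f$ if $\f$ is an intuitionistic theorem. The \emph{disjunction property} states that $\vdash\f\vee\psi$ implies $\vdash\f$ or $\vdash\psi$. Throughout, $\V$ is a non-trivial subvariety of the variety $\HA$ of Heyting algebras, and $\F_\V$ is its free algebra on countably infinitely many generators. We write $\F$ for $\F_\HA$ and $\F(n)$ for the free Heyting algebra on $n$ generators, and identify formulas with the elements that they define.

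For a poset $P$, let $\Up(P)$ be the Heyting algebra of its upsets, and put $\up w=\{v\mid w\le v\}$ and $\dn w=\{v\mid v\le w\}$. A map $\pi\colon P\to Q$ is a \emph{p-morphism} if $\pi[\up w]=\up\pi(w)$ for all $w\in P$. If $\pi$ is also onto, then $\pi^{-1}$ embeds $\Up(Q)$ into $\Up(P)$. The \emph{dual} $X(\alg A)$ of a Heyting algebra $\alg A$ is the set of its prime filters, ordered by inclusion. For every upset $W$ of $X(\alg A)$, the map $a\mapsto\{x\in W\mid a\in x\}$ is a homomorphism from $\alg A$ to $\Up(W)$. A filter that is maximal among those disjoint from a given ideal is prime. In particular, a filter omitting an element extends to a prime filter omitting it.

Let us call $w\in P$ a \emph{cover} of an upset $S$ if $\up w=S\cup\{w\}$. Note that $w\in S$ is allowed.

\begin{lemma}\label{l:antichain}
Let $C$ be a chain in a poset, let $z$ be incomparable with every member of $C$, and let $w_c$ be a cover of $\up c\cup\up z$ for each $c\in C$. Then $w_c\not\le w_d$ for all distinct $c,d\in C$.
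\end{lemma}
\begin{proof}
As $w_d\le d$ and $w_d\le z$, the point $w_d$ lies neither in $\up z$ nor in $\up c$ for any $c\in C$. So $w_c\le w_d$ implies $w_c=w_d$. Then $\up c\cup\up z=\up d\cup\up z$, and hence $c=d$.
\end{proof}

\subsection{Universal Models}

The \emph{colour} of a point of a Kripke model is the set of variables true there. We use the following standard properties of the universal model $U_n$ on $n$ variables (see~\cite{Bel86,BdJ12}), writing $\val{\f}$ for the set of its points that satisfy $\f$.
\begin{itemize}
\item[(U1)] $U_n$ is countable and $\up w$ is finite for each $w\in U_n$. For every finite upset $S$, possibly empty, and every set $c$ of variables true throughout $S$, there is exactly one cover of $S$ with colour $c$.
\item[(U2)] The map $\f\mapsto\val{\f}$ embeds $\F(n)$ into $\Up(U_n)$.
\item[(U3)] From $w\in U_n$ one can compute formulas $\f_w,\psi_w$ with $\val{\f_w}=\up w$ and $\val{\psi_w}=U_n\setminus\dn w$.
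\item[(U4)] Every model on these variables in which all the sets $\up w$ are finite has a unique colour-preserving p-morphism into $U_n$.
\end{itemize}
We also need Ghilardi's characterization of projective formulas by the extension property. In terms of universal models, the relevant direction reads as follows.

\begin{theorem}[\cite{Ghi99}; see also~\cite{BdJ12}]\label{t:ghilardi}
Let $\theta\in\F(n)$ and suppose that every finite upset of $U_n$ contained in $\val{\theta}$ has a cover in $\val{\theta}$. Then the quotient of $\F(n)$ by the filter generated by $\theta$ is projective, and so embeds into $\F(n)$.
\end{theorem}

\subsection{Sequences and Trees}

For sequences $s,t$ of natural numbers, $t\le s$ means that they have the same length and that $t_k\le s_k$ for all $k$. The length of $s$ is $|s|$, and $r|m$ is the initial segment of $r$ of length $m$. A \emph{tree} is a non-empty subset of $\omega^{<\omega}$ closed under initial segments. The trees form a compact metrizable space, in which the \emph{well-founded} trees, those with no infinite branch, form a complete coanalytic, and hence non-analytic, set.

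A set $D\subseteq\omega^\omega$ is \emph{dominating} if every $f\in\omega^\omega$ satisfies $f\le g$ for some $g\in D$, and $\dom$ is the least size of such a set. Given fewer than $\dom$ functions, there is a function that exceeds each of them infinitely often. We have $\aleph_1\le\dom\le 2^{\aleph_0}$, and both $\dom=\aleph_1$ and $\dom>\aleph_1$ are consistent with ZFC (see~\cite{Bla10}).

\section{Admissibility}\label{s:adm}

In this section, we obtain an algebraic test for bases and introduce some rules that hold in all finite algebras.

\subsection{Rules and Bases}

A \emph{rule} is a pair $\Ga\imp\f$ with $\Ga\cup\{\f\}\subseteq\Fm$. It is \emph{finitary} if $\Ga$ is finite. An algebra \emph{satisfies} the rule if every valuation sending all members of $\Ga$ to $\top$ sends $\f$ to $\top$. The rule is \emph{admissible in $\V$} if $\F_\V$ satisfies it, and $\V$ is \emph{structurally complete} if each finitary rule admissible in $\V$ is satisfied by all members of $\V$.

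A set $\Lambda$ of rules admissible in $\V$ is a \emph{basis} for $\V$ if all rules admissible in $\V$ belong to the least substitution-invariant consequence relation containing $\Lambda$, modus ponens, and the theorems of the logic of $\V$. Consequence relations are here closed under arbitrary cuts, and need not be finitary. We denote the least cardinality of a basis by $\bs(\V)$.

An algebra $\alg A\in\V$ belongs to the prevariety $\ISP(\F_\V)$ iff for each $a\neq\top$ in $A$ there is a homomorphism $h\colon\alg A\to\F_\V$ with $h(a)\ne\top$. Such an $h$ is said to \emph{separate} $a$. The next lemma is the counterpart for infinitary rules of a test used by Cabrer and Metcalfe~\cite{CM15} for finitary rules and locally finite quasivarieties. As there, its condition will be checked on the duals of the algebras.

\begin{lemma}\label{l:test}
The following are equivalent for any set $\Lambda$ of rules admissible in $\V$:
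\begin{itemize}
\item[{\rm (i)}] $\Lambda$ is a basis for $\V$.
\item[{\rm (ii)}] Every countable $\alg A\in\V$ that satisfies $\Lambda$ belongs to $\ISP(\F_\V)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) $\Rightarrow$ (ii). The rules satisfied by $\alg A$ form a substitution-invariant consequence relation, so they include all admissible rules. Let $v\colon\Fm\to A$ be a surjective valuation and $\Ga=v^{-1}(\top)$. If $v(\f)\ne\top$, then $\Ga\imp\f$ is not admissible. A valuation refuting it in $\F_\V$ factors through $v$ and gives a homomorphism separating $v(\f)$.

(ii) $\Rightarrow$ (i). Let $\Ga\imp\f$ be admissible. The formulas derivable from $\Ga$ using $\Lambda$ form a filter of $\F_\V$. The quotient by this filter satisfies $\Lambda$, because its valuations lift to substitutions. By (ii) it satisfies $\Ga\imp\f$, so $\f$ belongs to the filter.
\end{proof}

Recall that an algebra is \emph{residually finite} if it embeds into a product of finite algebras.

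\begin{lemma}\label{l:resfin}
If $\V$ is structurally complete and generated by its finite members, then $\ISP(\F_\V)$ is the class of residually finite members of $\V$.
\end{lemma}
\begin{proof}
Since $\V$ is generated by its finite members, $\F_\V$ is residually finite. Conversely, let $\alg A\in\V$ be finite and $a\ne\top$. Take a variable $x_b$ for each $b\in A$, and consider the finitary rule whose premises record the operation tables of $\alg A$ and whose conclusion is $x_a$. It fails in $\alg A$, and hence in $\F_\V$. A refuting valuation defines a homomorphism separating $a$.
\end{proof}

\subsection{Depth and Size}

Define $\delta_0=\bot$ and $\delta_{m+1}=y_{m+1}\vee(y_{m+1}\to\delta_m)$, and for $n\ge1$ let $\tau_n=\bigvee_{0\le i<j\le n}(y_i\leftrightarrow y_j)$. Consider the following rules, where $g\in\omega^\omega$ and the displayed tuples of variables are pairwise disjoint:
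\begin{align}
\{\delta_m(\bar y_m)\to q\mid m\in\omega\} &\ \imp\ q \tag{D}\label{r:D}\\
\textstyle\{\bigl(\bigwedge_{l\le g(n)}\tau_n(\bar y_{n,l})\bigr)\to q\mid n\ge1\} &\ \imp\ q. \tag{B$_g$}\label{r:Bg}
\end{align}
The rules \eqref{r:Bg} play the part taken by Wojtylak's family~\cite{Woj91} in the implicational case. In a finite algebra, $\delta_m$ and $\tau_n$ are constantly $\top$ for large $m$ and $n$. So \eqref{r:B}, \eqref{r:D}, and \eqref{r:Bg} hold in every residually finite algebra, and are admissible in every variety generated by its finite members.

\begin{lemma}\label{l:depth}
Let $\alg A$ satisfy \eqref{r:D} and let $a\ne\top$. Then there are $m\in\omega$ and $x\in X(\alg A)$ such that $a\notin x$ and $x$ contains every value of $\delta_m$ in $\alg A$. Moreover, no chain in $\up x$ has more than $m$ elements.
\end{lemma}
\begin{proof}
We show by induction that the set $D_m$ of values of $\delta_m$ is downward directed. This is clear for $m=0$. By the induction hypothesis, any two members of $D_{m+1}$ lie above elements $c_1=b_1\vee(b_1\to d)$ and $c_2=b_2\vee(b_2\to d)$ with the same $d\in D_m$. Then $c_i\to d=d\le c_i$ for $i=1,2$. So $c=c_1\wedge c_2$ satisfies $c\to d=d\le c$, and $c=c\vee(c\to d)\in D_{m+1}$.

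By \eqref{r:D}, there is an $m$ such that $a$ lies above no member of $D_m$. The filter generated by $D_m$ then omits $a$ and extends to the required $x$. Finally, suppose that $x_0\supsetneq\dots\supsetneq x_m\supseteq x$ are prime filters. Put $d_0=\bot$ and $d_{i+1}=b_i\vee(b_i\to d_i)$ with $b_i\in x_i\setminus x_{i+1}$. Inductively $d_i\in D_i\setminus x_i$, which is impossible for $i=m$.
\end{proof}

\section{Structurally Complete Varieties}\label{s:sc}

We now determine $\bs(\V)$ for the varieties covered by Lemma~\ref{l:resfin}. Two examples are the variety $\mathcal{LC}$ of G\"odel algebras, generated by the finite chains, and the variety $\mathcal{ML}$ of Medvedev's logic, generated by the algebras $\Up(M_n)$, where $M_n$ is the set of non-empty subsets of $\{1,\dots,n\}$ under reverse inclusion. Their structural completeness was proved in~\cite{DW73} and~\cite{Pru79}, respectively.

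\subsection{G\"odel Algebras}

The following lemma relies on the fact that the quotient of a G\"odel algebra by a prime filter is a chain.

\begin{lemma}\label{l:godel}
A G\"odel algebra that satisfies \eqref{r:B} is residually finite.
\end{lemma}
\begin{proof}
Suppose that $\alg A\in\mathcal{LC}$ has an element $a\ne\top$ that is sent to $\top$ by every homomorphism into a finite algebra. Then $\alg A/x$ is an infinite chain for each prime filter $x$ omitting $a$. We construct $b_0,b_1,\ldots\in A$ that are pairwise distinct in all these chains.

Given $b_0,\dots,b_{k-1}$, put $e^+=e\vee\bigvee_{i<k}(e\leftrightarrow b_i)$ for $e\in A$. In a chain, $e^+$ is $\top$ if $e$ equals some $b_i$, and is $e$ otherwise. Hence no prime filter omitting $a$ contains all the elements $e^+$, and so $a$ lies above some finite meet $b_k=e_1^+\wedge\dots\wedge e_l^+$. In each of our chains, $b_k$ is different from $\top$ and equal to one of the $e_j^+$. It is therefore different from $b_0,\dots,b_{k-1}$.

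For $i<j$, every prime filter omitting $a$ omits $b_i\leftrightarrow b_j$. So $b_i\leftrightarrow b_j\le a$, and \eqref{r:B} fails in $\alg A$.
\end{proof}

Lemmas~\ref{l:test}, \ref{l:resfin}, and~\ref{l:godel} now yield:

\begin{theorem}\label{t:LC}
The bounding rule \eqref{r:B} is a basis for $\mathcal{LC}$.
\end{theorem}

\subsection{Forks and Diamonds}

A \emph{fork} consists of a least point and finitely many pairwise incomparable \emph{tips}, at least one, above it. A \emph{diamond} is a fork with a greatest point added. We say that $\V$ \emph{contains} a finite poset $Q$ if $\Up(Q)\in\V$. By a theorem of Maksimova~\cite{Mak72}, $\V$ fails to be generated by a finite algebra iff it contains all finite chains, all forks, or all diamonds.

\begin{lemma}\label{l:upperd}
Let $D\subseteq\omega^\omega$ be dominating. Then every Heyting algebra that satisfies \eqref{r:Bg} for all $g\in D$ is residually finite.
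\end{lemma}
\begin{proof}
Suppose that $a\ne\top$ in $\alg A$ is sent to $\top$ by every homomorphism into a finite algebra. If a prime filter $x$ contains all values of $\tau_n$, then $|A/x|\le n$, and so $a\in x$. Hence $a$ lies above a meet of finitely many, say $f(n)$, values of $\tau_n$. Then \eqref{r:Bg} fails in $\alg A$ whenever $f\le g$.
\end{proof}

\begin{lemma}\label{l:lowerd}
Suppose that $\V$ contains all forks or all diamonds. Then there are countable algebras $\alg A_f\in\V$, indexed by the non-decreasing functions $f\colon\omega\to\omega\setminus\{0\}$, such that:
\begin{itemize}
\item[{\rm (a)}] No $\alg A_f$ is residually finite.
\item[{\rm (b)}] For each rule satisfied by the finite members of $\V$, there is $k\in\omega^\omega$ such that $\alg A_f$ satisfies the rule whenever $f(n)\ge k(n)$ for infinitely many $n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q_n$ be the fork or the diamond, according to the case, with $2^n$ tips. Define recursively
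\[
N_i=f(i)^{N_0\cdots N_{i-1}}+1.
\]
Let $C$ be the set of sequences $(c_i)_{i\in\omega}$ with $0\le c_i<N_i$, and let $R$ be the set of sequences $(e_i)_{i\in\omega}$ in which $e_i$ is a two-element subset of $\{0,\dots,N_i-1\}$. Order $P=R\cup C$ by putting $e<c$ iff $c_i\in e_i$ for all $i$, with no other strict comparabilities. In the case of diamonds, add a greatest point to $P$. Define a finite poset $P_n$ in the same way from the coordinates $i<n$. Restriction is a p-morphism $\pi_n$ from $P$ onto $P_n$. Let $\alg A_f$ be the union of the increasing sequence of subalgebras $\pi_n^{-1}[\Up(P_n)]$ of $\Up(P)$. Each minimal point of $P_n$ generates an upset isomorphic to $Q_n$, so $\Up(P_n)\in\V$, and hence $\alg A_f\in\V$.

(a) Let $h$ be a homomorphism from $\alg A_f$ into an algebra with fewer than $2^n$ elements. For $c\in\pi_n[C]$, put $u_c=\pi_n^{-1}[\up c]$. For any $e\in R$, there are distinct $c,c'\in\pi_n[C]$ above $\pi_n(e)$ with $h(u_c)=h(u_{c'})$, and then $e\notin u_c\leftrightarrow u_{c'}$. So $P\setminus R$ contains a finite meet of elements that $h$ sends to $\top$. Thus $h(P\setminus R)=\top$, although $P\setminus R\ne\top$.

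(b) Let $\Ga\imp\f$ be such a rule. The valuations in the finite algebra $\Up(Q_n)$ form a compact space, so there is a finite $\Ga_n\subseteq\Ga$ such that $\Up(Q_n)$ satisfies $\Ga_n\imp\f$. Let $k(n)$ be the number of sets of variables occurring in $\Ga_n\cup\{\f\}$.

Suppose that $f(n)\ge k(n)$ infinitely often and that a valuation in $\alg A_f$ makes $\Ga$ true and $\f$ false. Then $\f$ is false at some $e\in R$. Choose $n$ with $f(n)\ge k(n)$ so large that $\f$ is false at every $e'\in R$ with $\pi_n(e')=\pi_n(e)$. Colour $C$ using only the variables of $\Ga_n\cup\{\f\}$. There are at most $f(n)$ colours, and for some $M>n$ the colour of $c$ depends only on $c_0,\dots,c_{M-1}$.

We use a pigeonhole argument familiar from~\cite{She88}. For $i=M-1,\dots,n$ in turn, choose distinct $d_i,d_i'<N_i$ such that, for all $c_0,\dots,c_{i-1}$, the tuples
\[
(c_0,\dots,c_{i-1},d_i,d_{i+1},\dots,d_{M-1})\quad\text{and}\quad(c_0,\dots,c_{i-1},d'_i,d_{i+1},\dots,d_{M-1})
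\]
have the same colour. This is possible because $N_i>f(n)^{N_0\cdots N_{i-1}}$. Let $e'_i=\{d_i,d_i'\}$ for $n\le i<M$, and $e'_i=e_i$ otherwise. If $c\in C$ lies above $e'$, then replacing $c_{M-1},\dots,c_n$ by $d_{M-1},\dots,d_n$, in this order, does not change its colour. So at most $2^n$ colours occur on $C\cap\up e'$. The model on $\up e'$ is therefore bisimilar to a model on $Q_n$, and that model refutes $\Ga_n\imp\f$, a contradiction.
\end{proof}

\begin{theorem}\label{t:trichotomy}
Let $\V$ be structurally complete and generated by its finite members.
\begin{itemize}
\item[{\rm (a)}] If $\V$ is generated by a finite algebra, then $\bs(\V)=0$.
\item[{\rm (b)}] If $\V$ contains all forks or all diamonds, then $\bs(\V)=\dom$.
\item[{\rm (c)}] In all other cases $\bs(\V)=1$, and \eqref{r:D} is a basis for $\V$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:test} and~\ref{l:resfin}, the admissible rules are those satisfied by the finite members of $\V$, and a set of them is a basis iff its countable models in $\V$ are residually finite.

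(a) By J\'onsson's lemma, all members of $\V$ are residually finite (cf.~\cite{Cit26}).

(b) Lemma~\ref{l:upperd} gives $\bs(\V)\le\dom$. Given fewer than $\dom$ admissible rules, there is a non-decreasing positive $f$ that exceeds infinitely often each of the functions $k$ assigned to them by Lemma~\ref{l:lowerd}. Then $\alg A_f$ satisfies these rules and is not residually finite.

(c) By Maksimova's theorem, the subvariety of $\V$ defined by $\delta_m\approx\top$ is generated by a finite algebra, so its members are residually finite. Hence \eqref{r:D} is a basis, by Lemma~\ref{l:depth}. Also, $\V$ contains all finite chains, and therefore a countably infinite chain with a coatom. Such an algebra is not residually finite, so $\bs(\V)\ne0$.
\end{proof}

\begin{corollary}\label{c:ML}
$\bs(\mathcal{ML})=\dom$. In particular, \eqref{r:B} is not a basis for $\mathcal{ML}$, and the existence of a basis of size $\aleph_1$ for $\mathcal{ML}$ is independent of ZFC.
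\end{corollary}
\begin{proof}
For $n\ge3$, we obtain a p-morphism from $M_n$ onto the diamond with $n$ tips by sending the whole set to the least point, the sets of size $n-1$ bijectively to the tips, and all other sets to the greatest point. Smaller diamonds are p-morphic images of larger ones. So Theorem~\ref{t:trichotomy}(b) applies.
\end{proof}

\section{Heyting Algebras}\label{s:ha}

From now on, ``admissible'' means admissible in $\HA$. It will be convenient to write the Visser rules in the form
\begin{equation}\tag{V$_n$}\label{r:V}
\textstyle\bigl(\nu_n\to\bigvee_{i=1}^n x_i\bigr)\vee q\ \imp\ \bigvee_{i=1}^n(\nu_n\to x_i)\vee q,
\end{equation}
where $n\ge1$ and $\nu_n=\bigwedge_{i=1}^n(x_i\to y_i)$. The usual form follows on substituting $\top$ for two of the $y_i$. We also fix the formulas
\[
\lambda=\bigvee_{i=1}^3\Bigl(p_i\to\bigvee_{j\ne i}p_j\Bigr)\qquad\text{and}\qquad\zeta=(p_1\wedge p_2)\vee(p_1\wedge p_3)\vee(p_2\wedge p_3).
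\]
Three results will be established:
\begin{itemize}
\item The rules \eqref{r:V} and \eqref{r:D}, together with rules $(\mathrm R_\xi)$ for $\omega\le\xi<\omega_1$, form a basis for $\HA$ (Theorem~\ref{t:basis}).
\item No basis is analytic, $\bs(\HA)=\aleph_1$, and admissibility is $\Pi^1_1$-complete (Theorem~\ref{t:lower}).
\item $\ISP(\F)$ is definable by a set of rules in arbitrarily many variables iff there is an $\omega_1$-strongly compact cardinal (Theorem~\ref{t:large}).
\end{itemize}

\subsection{A Gap in the Free Algebra}

All three results depend on a gap in $\F(3)$ that no substitution can fill unless it makes $\lambda$ a theorem.

\begin{lemma}\label{l:gap}
There are computable sequences $(\alpha_j)_{j\in\omega}$ and $(\beta_j)_{j\in\omega}$ of formulas in $p_1,p_2,p_3$ such that:
\begin{itemize}
\item[{\rm (a)}] $\vdash\beta_i\to\alpha_j$ for all $i,j\in\omega$.
\item[{\rm (b)}] Each point of $U_3$ satisfies all but finitely many $\alpha_j$.
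\item[{\rm (c)}] If $\si$ is a substitution with $\nvdash\si(\lambda)$, and $\chi$ is a formula with $\vdash\si(\beta_j)\to\chi$ for all $j$, then $\vdash\chi\to\si(\alpha_j)$ for only finitely many $j$.
\end{itemize}
\end{lemma}
\begin{proof}
For points $u,v$ of a universal model, let $u*v$ be the cover of $\up u\cup\up v$ with empty colour. Observe that
\begin{equation}\label{e:star}
u*v\models\theta_1\to\theta_2\quad\text{iff}\quad u,v\models\theta_1\to\theta_2,\ \text{ and }\ u*v\models\theta_1\text{ implies }u*v\models\theta_2.
\end{equation}
Let $m_i$ be the maximal point of $U_3$ with colour $\{p_i\}$, and put
\begin{gather*}
\ell_0=m_1,\qquad \ell_1=m_2,\qquad \ell_2=m_1*m_3,\qquad \ell_{j+3}=\ell_j*\ell_{j+1},\\
z=m_2*m_3,\qquad w_j=\ell_{2j+2}*z.
\end{gather*}
By induction, the $\ell_j$ are distinct and $\up\ell_j\setminus\{m_3\}=\{\ell_j\}\cup\{\ell_i\mid i\le j-2\}$. Indeed, $\up\ell_j\cup\up\ell_{j+1}$ then consists of $\ell_0,\dots,\ell_{j+1}$ and possibly $m_3$, and none of $\ell_0,\dots,\ell_{j+2}$ lies below both $\ell_j$ and $\ell_{j+1}$. For $j\ge2$, the point $\ell_j$ lies below $m_1$, whereas $\up z=\{z,m_2,m_3\}$. It follows that $z$ is incomparable with each member of the chain $\ell_2>\ell_4>\cdots$. By Lemma~\ref{l:antichain}, the $w_j$ form an infinite antichain.

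For a formula $\theta$ in $p_1,p_2,p_3$, let $\theta^\zeta$ result from replacing $\bot$ by $\zeta$ and each $p_i$ by $p_i\vee\zeta$. In any Kripke model, $\theta^\zeta$ holds wherever $\zeta$ does. At any other point, it holds iff $\theta$ holds there in the submodel of all points refuting $\zeta$. In particular, $\vdash\theta$ implies $\vdash\theta^\zeta$. Define
\[
\alpha_j=(\psi_{w_{2j}})^\zeta\qquad\text{and}\qquad\beta_j=(\f_{w_{2j+1}})^\zeta.
\]
Then (a) holds because $\up w_{2i+1}$ and $\dn w_{2j}$ are disjoint. Part (b) holds because, by (U4), a finite model refutes only finitely many of the formulas $\psi_{w_j}$.

For (c), take a universal model $U_n$ on the variables of $\chi$ and of the $\si(p_i)$. As $\nvdash\si(\lambda)$, there are points $m_1',m_2',m_3'\in U_n$ such that $m_i'\models\si(p_j)$ iff $i=j$. Build $\ell_j'$, $z'$, and $w_j'$ from them by the same equations as above. We claim that for each point $u$ constructed in $U_3$, its counterpart $u'$, and each formula $\theta$ in $p_1,p_2,p_3$,
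\[
u\models\theta\qquad\text{iff}\qquad u'\models\si(\theta^\zeta).
\]
This is true for $u=m_i$, since the points above $m_i'$ that refute $\si(\zeta)$ all satisfy $\si(p_i)$ and no other $\si(p_j)$. A counterpart built with $*$ lies below $m_i'$ for at least two indices $i$, and so refutes $\si(\zeta)$ and every $\si(p_j)$. The claim now follows from \eqref{e:star}, by induction on the construction of $u$ and, for fixed $u$, on $\theta$.

Hence $w'_{2j+1}\models\si(\beta_j)$ and $w'_{2j}\not\models\si(\alpha_j)$ for all $j$. Since $\ell_2'\ge\ell_4'\ge\cdots$, the set of subformulas of $\chi$ true at $\ell'_{2j+2}$ is eventually constant. By \eqref{e:star}, so is the truth value of $\chi$ at $w_j'$. As $\chi$ holds at every $w'_{2j+1}$, it holds at $w'_{2j}$ for all large $j$, and for these $j$ we have $\nvdash\chi\to\si(\alpha_j)$.
\end{proof}

Put $\varepsilon_j(x)=(\beta_j\to x)\wedge(x\to\alpha_j)$ and $\eta_m=\bigwedge_{j<m}\alpha_j$. By Lemma~\ref{l:gap}(c), the rule
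\begin{equation}\tag{G}\label{r:G}
\{\varepsilon_j(x)\mid j\in\omega\}\ \imp\ \lambda
\end{equation}
is admissible. On the other hand, Lemma~\ref{l:gap}(a) gives
\begin{equation}\label{e:finite}
\vdash\varepsilon_j(\eta_m)\qquad\text{whenever }j<m.
\end{equation}

\begin{example}\label{e:visser}
Each algebra $\Up(U_k)$ satisfies \eqref{r:V}. For if a valuation refutes the conclusion, then there are a point $v_0$ refuting $q$ and points $v_1,\dots,v_n$ satisfying $\nu_n$ such that $v_i$ refutes $x_i$. A cover $w$ of $\up v_1\cup\dots\cup\up v_n$ refutes every $x_i$ and satisfies $\nu_n$, so $w*v_0$ refutes the premise. By {\rm (U2)}, this also confirms that \eqref{r:V} is admissible.

The algebra $\Up(U_3)$ is residually finite, so it also satisfies \eqref{r:B}, \eqref{r:D}, and all the rules \eqref{r:Bg}. But it refutes \eqref{r:G}, with $x=\bigcap_j\val{\alpha_j}$. Hence all these rules and the Visser rules together do not form a basis.
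\end{example}

\subsection{A Basis}

The rule \eqref{r:G} will be used to encode natural numbers, at the price of adding $\lambda$ to the conclusion. We first show that the elements for which this price is too high are already taken care of by \eqref{r:V} and \eqref{r:D}. The construction of covers in the second step below follows Iemhoff~\cite{Iem01}.

\begin{lemma}\label{l:narrow}
Let $\alg A$ satisfy \eqref{r:D} and \eqref{r:V} for all $n\ge 1$. Suppose that $a\ne\top$ and that $a\vee\lambda(b_1,b_2,b_3)=\top$ for all $b_1,b_2,b_3\in A$. Then some homomorphism from $\alg A$ to $\F$ separates $a$.
\end{lemma}
\begin{proof}
Take $x\in X(\alg A)$ as in Lemma~\ref{l:depth} and a minimal prime filter $x_0\subseteq x$, and let $X=\up x_0$. By minimality, $A\setminus x_0$ is a maximal ideal. So for each $b\in x_0$ there is $d\notin x_0$ with $b\vee d=\top$.

\smallskip\noindent
\emph{Step 1: $X$ has no three-element antichain.} Given pairwise incomparable $x_1,x_2,x_3\in X$, we may choose $b_1,b_2,b_3$ such that $b_i\in x_j$ iff $i=j$. Then $\lambda(b_1,b_2,b_3)\notin x_0$. As $a\notin x_0$, this contradicts our assumption.

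\smallskip\noindent
\emph{Step 2: for all $y,y'\in X$, the upset $\up y\cup\up y'$ has a cover in $X$.} Let $t=y\cap y'$, let $I$ be the ideal generated by $A\setminus t$, and let $\Delta\subseteq t$ be the filter generated by $x_0$ and all $b\to c$ with $b\notin t$ and $c\in t$. Suppose that $\Delta$ meets $I$. Then there are $b_1,\dots,b_n\notin t$ and $c_1,\dots,c_n\in t$ such that $\nu\to\bigvee_i b_i\in x_0$, where $\nu=\bigwedge_i(b_i\to c_i)\in t$. Choose $d\notin x_0$ with $(\nu\to\bigvee_i b_i)\vee d=\top$. By \eqref{r:V}, $\nu\to b_i\in x_0$ for some $i$. So $b_i\in t$, a contradiction.

Hence there is a filter $w\supseteq\Delta$ that is maximal among those disjoint from $I$. It belongs to $X$ and is contained in $t$. A prime filter $w'\supsetneq w$ meets $I$ and so contains some $b\notin t$. It then contains every $c\in t$, and, being prime, contains $y$ or $y'$. Thus $w$ is the required cover.

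\smallskip\noindent
\emph{Step 3: closing $\up x$ under covers.} The upset $W_0=\up x$ is finite, because its chains and antichains are of bounded size. By Steps 1 and 2, every non-empty finite upset of $X$ has a cover in $X$. Obtain $W_{i+1}$ from $W_i$ by adding one cover for each non-empty upset $S\subseteq W_i$ that has no cover in $W_i$. Each $W_i$ is a finite upset of $X$, and every finite upset of $W=\bigcup_iW_i$ has a cover in $W$.

Every proper upset $S$ of $W$ is finite. Otherwise, pick $z\in W\setminus S$. The infinite set $S\setminus\up z$ consists of points incomparable with $z$, and by Step 1 it contains a three-element chain. Lemma~\ref{l:antichain} then contradicts Step 1.

\smallskip\noindent
\emph{Step 4: $\Up(W)$ embeds into $\F$.} Let $n=|W_0|$. For each $u\in W_0$, take a variable that is true exactly on $\up u$. The points of $W_0$ receive distinct non-empty colours, and all other points of $W$ receive the empty colour. Let $\pi\colon W\to U_n$ be the p-morphism given by (U4). It is injective on $W_0$. Suppose that it is injective on $W_i$, and let $w\in W_{i+1}\setminus W_i$ be the chosen cover of $S$. If $\pi(w)=\pi(v)$ with $v\in W_i$, then $v$ is a cover of $S$ in $W_i$, which is impossible. So $\pi(w)\notin\pi[W_i]$, and $\pi(w)$ determines $\pi[S]=\up\pi(w)\setminus\{\pi(w)\}$, and hence $S$ and $w$. Thus $\pi$ is injective, and we may regard $W$ as an upset of $U_n$.

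Let $v$ be a maximal point of $U_n\setminus W$, and put $S=\up v\setminus\{v\}\subseteq W$. If $S$ contained a point of empty colour, then by (U1) $v$ would be the only cover of $S$, and so would lie in $W$. Hence $S\subseteq W_0$, and there are only finitely many such $v$. The conjunction $\theta$ of the corresponding formulas $\psi_v$ satisfies $\val{\theta}=W$.

By (U2), the homomorphism $\chi\mapsto\val{\chi}\cap W$ from $\F(n)$ to $\Up(W)$ sends $\chi$ to $\top$ iff $\vdash\theta\to\chi$. It is onto, by (U3) and Step 3. So $\Up(W)$ embeds into $\F(n)$ by Theorem~\ref{t:ghilardi}.

\smallskip
Finally, the homomorphism from $\alg A$ to $\Up(W)$ sends $a$ to an upset omitting $x$. Its composite with this embedding separates $a$.
\end{proof}

The remaining rules of the basis are defined from certificates of admissibility. Let $y_0,y_1,\dots$ and $x_0,x_1,\dots$ be distinct variables other than $p_1,p_2,p_3$, and consider sequences $\gamma_0,\gamma_1,\dots$ in which $\gamma_i$ is a formula in $y_0,\dots,y_i$. A tuple $(\theta_0,\dots,\theta_k)$ of formulas is a \emph{partial solution} for such a sequence if
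\[
\nvdash\theta_0\qquad\text{and}\qquad\vdash\gamma_i(\theta_0,\dots,\theta_i)\ \text{ for all }i\le k.
\]
Fix an enumeration $u_0,u_1,\dots$ of the non-empty finite tuples of formulas in which $u_i$ has length at most $i+1$. Whether $u_i$ is a partial solution then depends only on $\gamma_0,\dots,\gamma_i$.

For an infinite countable ordinal $\xi$, a \emph{$\xi$-certificate} is a finite or infinite sequence of pairs $(\gamma_i,\rho_i)$, with $\gamma_i$ as above and $\rho_i<\xi$, such that for all indices $i,j$ of the sequence,
\[
\rho_i<\rho_j\quad\text{whenever $u_i$ is a partial solution and $u_j$ is a proper initial segment of $u_i$.}
\]
A sequence is a $\xi$-certificate iff all its finite initial segments are. Fix an enumeration of $\Fm\times\xi$ by $\omega$, so that sequences of natural numbers code sequences of pairs. For $t\in\omega^{<\omega}$, let $\chi_t$ be $\bigwedge_{i<|t|}\gamma_i$ if $t$ codes a $\xi$-certificate $(\gamma_i,\rho_i)_{i<|t|}$, and $\bot$ otherwise. Our rule is
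\begin{equation}\tag{R$_\xi$}\label{r:R}
\Bigl\{\ \bigvee_{t\le s}\chi_t\ \vee\bigvee_{k<|s|}\varepsilon_{s_k}(x_k)\ \Bigm|\ s\in\omega^{<\omega}\Bigr\}\ \imp\ y_0\vee\lambda.
\end{equation}

\begin{lemma}\label{l:Radm}
Each rule \eqref{r:R} is admissible.
\end{lemma}
\begin{proof}
Suppose that $\si$ turns the premises into theorems, while $\nvdash\si(y_0)$ and $\nvdash\si(\lambda)$. As \eqref{r:G} is admissible, there is $r\in\omega^\omega$ such that $\nvdash\si(\varepsilon_{r_k}(x_k))$ for all $k$. Applying the disjunction property to the premise for $s=r|m$, we find for each $m$ some $t\le r|m$ with $\vdash\si(\chi_t)$. These $t$ form an infinite, finitely branching tree. By K\"onig's lemma, there is an infinite $\xi$-certificate $(\gamma_i,\rho_i)_{i\in\omega}$ with $\vdash\si(\gamma_i)$ for all $i$. Each tuple $(\si(y_0),\dots,\si(y_k))$ is then a partial solution, and the ordinals assigned to these tuples strictly decrease with $k$, a contradiction.
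\end{proof}

\begin{lemma}\label{l:wide}
Let $\alg A$ be countable and satisfy \eqref{r:R} whenever $\omega\le\xi<\omega_1$. If no homomorphism from $\alg A$ to $\F$ separates $a$, then $a\vee\lambda(b_1,b_2,b_3)=\top$ for all $b_1,b_2,b_3\in A$.
\end{lemma}
\begin{proof}
Let $v$ map $\{y_0,y_1,\dots\}$ onto $A$ with $v(y_0)=a$. List the formulas in these variables with value $\top$ as $\gamma_0,\gamma_1,\dots$, inserting copies of $\top$ so that $\gamma_i$ involves only $y_0,\dots,y_i$. If all non-empty finite initial segments of $(\theta_i)_{i\in\omega}$ were partial solutions, then $v(y_i)\mapsto\theta_i$ would define a homomorphism separating $a$. So proper extension is well-founded on the countable set of partial solutions, and has a rank function into some infinite countable ordinal $\xi$. Let $\rho_i$ be the rank of $u_i$ if $u_i$ is a partial solution, and $0$ otherwise. Then $(\gamma_i,\rho_i)_{i\in\omega}$ is a $\xi$-certificate, coded by some $r\in\omega^\omega$.

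Extend $v$ by $v(p_i)=b_i$ and $v(x_k)=\eta_{r_k}(b_1,b_2,b_3)$, and consider $s\in\omega^{<\omega}$ of length $m$. If $s_k<r_k$ for some $k<m$, then $v(\varepsilon_{s_k}(x_k))=\top$ by \eqref{e:finite}. Otherwise $r|m\le s$, and $v(\chi_{r|m})=\top$. So every premise of \eqref{r:R} has value $\top$, and hence so does its conclusion.
\end{proof}

The rules in question are admissible by Section~\ref{s:adm}, Example~\ref{e:visser}, and Lemma~\ref{l:Radm}. So Lemmas~\ref{l:test}, \ref{l:narrow}, and~\ref{l:wide} together give our main result:

\begin{theorem}\label{t:basis}
The Visser rules \eqref{r:V} for $n\ge1$, the rule \eqref{r:D}, and the rules \eqref{r:R} for $\omega\le\xi<\omega_1$ form a basis for the admissible rules of intuitionistic propositional logic.
\end{theorem}

\subsection{Lower Bounds}

We next attach a rule and a countable algebra to each tree $T$. After renaming, we may assume that the variables are exactly $p_1,p_2,p_3,x_0,x_1,\dots$. Call $s\in\omega^{<\omega}$ \emph{small} if there is no $t\in T$ with $t\le s$. A small $s$ is non-empty, and we put $N(s)=|s|+\max_k s_k$ and $J(s,k)=\{j\mid s_k<j\le N(s)\}$ for $k<|s|$. Let
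\[
\Ga_T=\{\beta_j\to x_k\mid j,k\in\omega\}\ \cup\ \Bigl\{\bigvee_{k<|s|}\ \bigvee_{j\in J(s,k)}(x_k\to\alpha_j)\ \Bigm|\ s\text{ is small}\Bigr\}.
\]
Each sequence $Y=(Y_k)_{k\in\omega}$ of subsets of $\omega$ determines a valuation $v_Y$ in $\Up(U_3)$ by
\[
v_Y(p_i)=\val{p_i}\qquad\text{and}\qquad v_Y(x_k)=\bigcap_{j\in Y_k}\val{\alpha_j}.
\]
Let $K_T$ be the set of all $Y$ such that, for each small $s$, the set $Y_k$ meets $J(s,k)$ for some $k<|s|$. Let $\Theta_T$ be the set of formulas that have value $\top$ under $v_Y$ for all $Y\in K_T$, and let $\alg A_T=\F/\Theta_T$. By Lemma~\ref{l:gap}(a), $\Ga_T\subseteq\Theta_T$. Also $\lambda\notin\Theta_T$, since $\nvdash\lambda$ and $K_T$ contains $(\omega,\omega,\dots)$. So $\alg A_T$ refutes $\Ga_T\imp\lambda$.

\begin{lemma}\label{l:trees}
The following are equivalent for any tree $T$:
\begin{itemize}
\item[{\rm (i)}] $T$ has an infinite branch.
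\item[{\rm (ii)}] $\alg A_T\in\ISP(\F)$.
\item[{\rm (iii)}] $\Ga_T\imp\lambda$ is not admissible.
\end{itemize}
\end{lemma}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $r$ be an infinite branch of $T$ and $\f\notin\Theta_T$. Choose $Y\in K_T$ and $w\in U_3\setminus v_Y(\f)$. By Lemma~\ref{l:gap}(b), there is an $m$ such that $\up w\subseteq\val{\alpha_j}$ for all $j>m$. Define finite sets
\[
Y_k'=\{j\in Y_k\mid j\le m\}\cup\{j\mid m<j\le\max(r_k,m+1)\}.
\]
To see that $Y'\in K_T$, let $s$ be small. If $N(s)\le m$, then $Y'_k$ and $Y_k$ agree on each $J(s,k)$. If $N(s)>m$, choose $k<|s|$ with $s_k<r_k$, as we may because $r$ is a branch of $T$. Then $\max(s_k,m)+1\in Y_k'\cap J(s,k)$.

Hence $v_{Y'}$ factors through $\alg A_T$. Its values lie in the copy of $\F(3)$ in $\Up(U_3)$, because the sets $Y_k'$ are finite. Moreover, $v_{Y'}$ and $v_Y$ agree on $\up w$, so $w\notin v_{Y'}(\f)$. We have obtained a homomorphism into $\F$ that separates the class of $\f$.

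(ii) $\Rightarrow$ (iii). This holds because $\alg A_T$ refutes the rule.

(iii) $\Rightarrow$ (i). Let $\si$ turn $\Ga_T$ into theorems, with $\nvdash\si(\lambda)$. By Lemma~\ref{l:gap}(c), there is $r\in\omega^\omega$ such that $\nvdash\si(x_k\to\alpha_j)$ whenever $j>r_k$. By the disjunction property, no initial segment of $r$ is small. So for each $m$ there is $t\in T$ with $t\le r|m$, and K\"onig's lemma provides an infinite branch.
\end{proof}

Let us regard rules as points of the Polish space $2^{\Fm}\times\Fm$.

\begin{theorem}\label{t:lower}
The following hold for intuitionistic propositional logic.
\begin{itemize}
\item[{\rm (a)}] No analytic set of rules is a basis.
\item[{\rm (b)}] The least cardinality of a basis is $\aleph_1$.
\item[{\rm (c)}] The admissible rules form a complete coanalytic set, and admissibility of rules with computably enumerable sets of premises is $\Pi^1_1$-complete.
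\end{itemize}
\end{theorem}
\begin{proof}
(a) For fixed $w\in U_3$ and $\f\in\Fm$, Lemma~\ref{l:gap}(b) shows that the condition $w\notin v_Y(\f)$ involves only finitely many bits of $Y$. Similarly, whether a given $s$ is small involves only finitely many bits of $T$. So the pairs $(T,Y)$ with $Y\in K_T$ and $w\notin v_Y(\f)$ form a compact set. Projecting and taking the union over $w$, we see that $\{T\mid\f\notin\Theta_T\}$ is Borel.

Now suppose that $\Lambda$ is an analytic basis. By Lemmas~\ref{l:test} and~\ref{l:trees}, $T$ is well-founded iff $\alg A_T$ refutes a member of $\Lambda$. This happens iff there are a rule $\Ga\imp\f$ in $\Lambda$ and a substitution $\si$ with $\si[\Ga]\subseteq\Theta_T$ and $\si(\f)\notin\Theta_T$. So the well-founded trees form an analytic set, a contradiction.

(b) Countable sets are analytic, so this follows from (a) and Theorem~\ref{t:basis}.

(c) Admissibility is defined by a universal quantifier over substitutions followed by an arithmetical condition. The map $T\mapsto\Ga_T$ is continuous, and $\Ga_T$ can be enumerated uniformly from $T$. By Lemma~\ref{l:trees}, this map reduces well-foundedness of trees to admissibility, and well-foundedness is $\Pi^1_1$-complete already for primitive recursive trees.
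\end{proof}

\subsection{Uncountable Algebras}

The axiomatizations of Section~\ref{s:sc} describe $\ISP(\F_\V)$ without any restriction on the size of the algebras. For $\HA$ this is not so, even if we allow \emph{generalized rules}, whose formulas are built from an arbitrary set of variables. An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every proper $\kappa$-complete filter on any set extends to a countably complete ultrafilter. The property passes to larger cardinals and implies the existence of a measurable cardinal (see~\cite{BM14}). Our last theorem is an analogue of a result of Eda and Abe~\cite{EA87} on homomorphisms from abelian groups to $\mathbb Z$. The rule \eqref{r:G} takes over the role of the slenderness of $\mathbb Z$.

\begin{theorem}\label{t:large}
The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\ISP(\F)$ is the class of Heyting algebras satisfying some set of generalized rules.
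\item[{\rm (ii)}] There is an $\omega_1$-strongly compact cardinal.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Choose an uncountable $\kappa$ larger than the number of premises of each rule in the set, and let $\mathcal F$ be a proper $\kappa$-complete filter on a set $I$. The reduced power $\F^I/\mathcal F$ satisfies the rules, and so belongs to $\ISP(\F)$. Identifying $\F$ with the diagonal, we obtain a homomorphism $h\colon\F^I\to\F$ that factors through $\F^I/\mathcal F$ and has $h(\lambda)\ne\top$.

For $J\subseteq I$, let $e_J\in\F^I$ be $\top$ on $J$ and $\bot$ elsewhere. By the disjunction property, $\mathcal U=\{J\mid h(e_J)=\top\}$ is an ultrafilter, and it contains $\mathcal F$. Suppose that $\mathcal U$ is not countably complete. Then there is $m\colon I\to\omega$ such that $J_j=\{i\mid m(i)>j\}\in\mathcal U$ for all $j$. Define $c\in\F^I$ by $c(i)=\eta_{m(i)}$. By \eqref{e:finite}, $e_{J_j}\le\varepsilon_j(c)$, and so $h(\varepsilon_j(c))=\top$ for all $j$. Thus $\F$ refutes \eqref{r:G}, a contradiction.

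(ii) $\Rightarrow$ (i). Let $\kappa$ be regular and $\omega_1$-strongly compact. Up to renaming, the generalized rules in fewer than $\kappa$ variables that hold in $\F$ form a set. They hold throughout $\ISP(\F)$. Conversely, let $\alg A$ satisfy them, let $a\ne\top$, and let $I$ be the set of subalgebras of $\alg A$ of size less than $\kappa$ that contain $a$. As in Lemma~\ref{l:test}, each $\alg B\in I$ has a homomorphism $h_{\alg B}\colon\alg B\to\F$ separating $a$. The sets $\{\alg B\in I\mid b\in B\}$, for $b\in A$, generate a proper $\kappa$-complete filter. Extend it to a countably complete ultrafilter $\mathcal U$. Since $\F$ is countable, for each $b\in A$ there is a unique $h(b)\in\F$ with $h_{\alg B}(b)=h(b)$ for $\mathcal U$-almost all $\alg B$. Then $h$ is a homomorphism separating $a$.
\end{proof}

\end{document}
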